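\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Exponential Moments for Random Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract
\end{center}
\noindent
Forrester, Nagao and Rains found the scaled joint distribution of the
maximal $k$-increasing subsequence lengths for a random involution with a
prescribed number of fixed points. It is given by the soft edge limit of
a Laguerre ensemble lying between orthogonal and symplectic symmetry. We
give a short proof by comparing the two models directly. Littlewood's
identity expresses the moments of the sums $\sum_j e^{\tau X_j}$ as
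contour integrals of explicit products, both for Poissonized involutions
and for the Laguerre ensemble. The integrals have a common limit by
dominated convergence, and an elementary estimate shows that this limit
determines the distribution. The proof uses no Pfaffians, correlation
kernels, orthogonal polynomials or special function asymptotics, and is
the same for every value of the interpolation parameter.

\section{Introduction}

For a permutation of $\{1,\dots,N\}$, let $L^{(k)}$ be the largest size
of a union of $k$ increasing subsequences, and put
\begin{equation}\label{rows}
\lambda^{(k)} = L^{(k)} - L^{(k-1)}, \qquad L^{(0)} := 0.
\end{equation}
When the permutation is uniformly random, the variables
$(\lambda^{(k)} - 2\sqrt N)/N^{1/6}$ have the same limit law as the
scaled largest eigenvalues of the Gaussian unitary ensemble. This is due
to Baik, Deift and Johansson \cite{BDJ} for $k=1$, and the joint law was
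obtained in \cite{BOO,Jo01,Ok}.

Suppose instead that the permutation is uniform among the involutions
with $n$ two-cycles and $m$ fixed points, so that $N = 2n+m$. We then
write $L^{(k)}_{n,m}$ and $\lambda^{(k)}_{n,m}$. Baik and Rains \cite{BR}
showed that the choice
\begin{equation}\label{mn}
m = \lfloor \sqrt{2n} - 2w(2n)^{1/3} \rfloor, \qquad w \in \mathbb R,
\end{equation}
gives a family of limit laws for $\lambda^{(1)}_{n,m}$ which passes from
orthogonal symmetry at $w=0$ to symplectic symmetry as $w \to \infty$.
Forrester, Nagao and Rains \cite{FNR} identified the joint limit law. To
describe it, write $\alt(x) = x_1 - x_2 + x_3 - \cdots$, and consider the
Laguerre ensemble with p.d.f.\ proportional to
\begin{equation}\label{lag}
e^{A \alt(x)/2}\, e^{-\sum_j x_j/2} \prod_{1 \le i<j \le M} (x_i - x_j),
\qquad x_1 > \cdots > x_M > 0.
\end{equation}
The law in question is the soft edge limit
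\begin{equation}\label{F}
F(s_1,\dots,s_l;w) = \lim_{M \to \infty} \Pr \Big(
\frac{x_j - 4M}{2(2M)^{1/3}} \le s_j, \ j=1,\dots,l \Big)
\Big|_{A = -2w/(2M)^{1/3}} .
\end{equation}
The correlations of this scaled ensemble had been computed as quaternion
determinants by Forrester and Rains \cite{FR}.

The proof in \cite{FNR} constructs skew orthogonal polynomials from
Meixner polynomials, and from them a $2 \times 2$ matrix kernel of Bessel
functions. Uniform asymptotics are found for its entries and matched with
the kernel of \cite{FR}. A shorter route can be assembled from the theory
of Pfaffian Schur measures. There the kernel is obtained by matrix
inversion \cite{Ra,BoR}, free fermions \cite{BBNV} or difference
operators \cite{Gh}, and its double integral form is suited to steepest
descent; see \cite{SI,BBCS} for related last passage models. On either
route one has to establish the Pfaffian structure, analyse three kernel
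entries (one of which does not decay), bound the Pfaffians, and identify
the limit with that of (\ref{lag}).

None of these steps is needed here. We compute one family of averages, by
a single residue calculation that covers both models, and show that they
have the same limit. The outside results used are classical: the
Robinson--Schensted correspondence, basic Schur polynomial identities, the
continuity theorem for Laplace transforms and the method of moments. We
neither use nor rederive the quaternion determinant formulas. We obtain
the main theorem of \cite{FNR} in full, together with the existence of the
limit (\ref{F}).

\begin{thm}\label{main}
Fix $w \in \mathbb R$ and $l \ge 1$. The limit (\ref{F}) exists and is a
continuous probability distribution function. For a uniformly random
involution of $N = 2n+m$ symbols with $n$ two-cycles and $m$ fixed
points, where $m$ is given by (\ref{mn}), and for all real
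$s_1,\dots,s_l$,
$$
\lim_{N \to \infty} \Pr \Big(
\frac{\lambda^{(j)}_{n,m} - 2\sqrt N}{N^{1/6}} \le s_j, \ j=1,\dots,l
\Big) = F(s_1,\dots,s_l;w).
$$
\end{thm}

\section{Generalized Involutions and the Laguerre Ensemble}

\subsection{Strategy}

For a sequence $x = (x_1,x_2,\dots)$ and $T>0$ put
$$
S_T(x) = \sum_j e^{T x_j}.
$$
We call the averages $\langle S_{T_1} \cdots S_{T_k} \rangle$ exponential
moments. In this section they are computed for (\ref{lag}) and for its
lattice analogue. Section 3 passes from the lattice model to Poissonized
involutions, and Section 4 takes the scaled limit.

Several of the ideas are borrowed. Studying an edge through such moments
goes back to Soshnikov \cite{So} and Okounkov \cite{Ok}. Computing them by
applying difference operators to a normalization is the method of Borodin
and Corwin \cite{BC}. It was applied to Littlewood identities by Ghosal
\cite{Gh}, who used it to recover the Pfaffian kernel, and by Barraquand,
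Borodin and Corwin \cite{BBC}. The discrete case of Proposition
\ref{moments} is a variant of their formulas. The closest argument to
ours is that of Ahn \cite{Ah}, who combined these two ideas to prove
convergence to the Airy process in models with unitary symmetry, treating
discrete and continuous models in parallel. What we add is the direct
comparison of involutions with (\ref{lag}), and the estimates of
\S\ref{dist}. These extract the limit law from the moments with no prior
knowledge of the limiting process.

\subsection{The joint p.d.f.\ and its normalization}

Two cases will be treated together. Each has a reference measure $\mu$ for
the coordinates and a function $[z]$:
$$
\begin{array}{lll}
\text{discrete:} & \mu = \text{counting measure on }
\{\tfrac12,\tfrac32,\dots\}, & [z] = 2\sinh(z/2), \\[3pt]
\text{continuous:} & \mu = \text{Lebesgue measure on } (0,\infty), &
[z] = z.
\end{array}
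$$
For real $\kappa$ and $p > |\kappa|$, consider the p.d.f.\ on
$x_1 > \cdots > x_M > 0$ proportional to
\begin{equation}\label{pdf}
e^{\kappa \alt(x)}\, e^{-p \sum_j x_j} \prod_{i<j} (x_i - x_j).
\end{equation}
The continuous case with $p = 1/2$ and $\kappa = A/2$ is (\ref{lag}). The
discrete case is the generalized involution model of \cite{FNR}. In that
case $x_j = \lambda_j + M - j + \frac12$ for a partition $\lambda$ with at
most $M$ parts. We then agree that $S_T(x)$ also includes the frozen
points $x_j = M - j + \frac12$, $j > M$, whose total contribution is
$1/[T]$.

Our starting point is Littlewood's identity for the Schur polynomials
\cite[\S I.5, Ex.~7]{Ma},
\begin{equation}\label{lit}
\sum_\lambda c^{\alt(\lambda)} s_\lambda(y_1,\dots,y_M) =
\prod_i \frac{1}{1 - c y_i} \prod_{i<j} \frac{1}{1 - y_i y_j},
\qquad 0 < y_i < 1, \quad 0 < c y_i < 1.
\end{equation}
Note that $\alt(\lambda)$ is the number of columns of $\lambda$ of odd
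length.

\begin{lemma}\label{norm}
In both cases, for $p_1,\dots,p_M > |\kappa|$,
\begin{equation}\label{W}
\int_{x_1 > \cdots > x_M} e^{\kappa \alt(x)}
\det(e^{-p_i x_j})_{i,j=1}^M \, d\mu^M(x) =
\prod_i \frac{1}{[p_i - \kappa]}
\prod_{i<j} \frac{[p_j - p_i]}{[p_j + p_i]} =: W.
\end{equation}
\end{lemma}

\noindent
Proof. \quad In the discrete case put $y_i = e^{-p_i}$ and
$c = e^\kappa$. The determinant equals
$s_\lambda(y) \prod_i y_i^{1/2} \prod_{i<j} (y_i - y_j)$, and
$\alt(x) = \alt(\lambda) + M/2$. Thus (\ref{W}) is (\ref{lit}), because
$$
\frac{(c y_i)^{1/2}}{1 - c y_i} = \frac{1}{[p_i - \kappa]}, \qquad
\frac{y_i - y_j}{1 - y_i y_j} = \frac{[p_j - p_i]}{[p_j + p_i]}.
$$
Now replace $p_i,\kappa$ by $\delta p_i, \delta\kappa$, multiply by
$\delta^M$ and let $\delta \to 0$. The left side is a Riemann sum for the
continuous integral. The integrand decays exponentially, since
$0 \le \alt(x) \le x_1$, so the continuous case follows.
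\hfill $\square$

\subsection{Contour integral expression for the exponential moments}

Fix $T_1,\dots,T_k > 0$. Put $T_* = \max_r T_r$ and
$b_r = |\kappa| + 2rT_*$, and assume $p > b_k$. We use nested domains
$\Omega_0 \supset \cdots \supset \Omega_k$ with boundaries $\gamma_r$. In
the continuous case $\Omega_r$ is the disc $|z - p| < p - b_r$, and
$\gamma_r$ is oriented clockwise. In the discrete case $\Omega_r$ is the
half plane $\re z > b_r$ taken modulo $2\pi i$, and $\gamma_r$ is the
segment from $b_r - i\pi$ to $b_r + i\pi$. Define
$$
g_T(z,p) = \frac{[p - z + T]\,[p + z]}{[p - z]\,[p + z - T]}, \qquad
h_T(z) = \frac{1}{[T]}\,
\frac{[2z - T]\,[z - \kappa]}{[2z]\,[z - T - \kappa]},
$$
\begin{equation}\label{R}
R_k(z_1,\dots,z_k) = \prod_{r=1}^k h_{T_r}(z_r)
\prod_{1 \le a<r \le k}
\frac{g_{T_a}(z_a, z_r - T_r)}{g_{T_a}(z_a, z_r)}.
\end{equation}
The nonconstant factors in the denominator of $R_k$ are
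\begin{equation}\label{den}
[2z_r], \quad [z_r - T_r - \kappa], \quad [z_r - z_a - T_r], \quad
[z_r - z_a + T_a], \quad [z_r + z_a], \quad [z_r + z_a - T_r - T_a].
\end{equation}
Consecutive contours are $2T_*$ apart, and $|[z]| \ge |\re z|$. Hence each
factor in (\ref{den}) has modulus at least $T_*$ when
$z_r \in \overline\Omega_r$ and $z_a \in \gamma_a$, $1 \le a<r$.

\begin{prop}\label{moments}
For the p.d.f.\ (\ref{pdf}), in both cases,
\begin{equation}\label{mom}
\Big\langle \prod_{r=1}^k S_{T_r}(x) \Big\rangle =
\int_{\gamma_1} \cdots \int_{\gamma_k} R_k(z_1,\dots,z_k)
\prod_{r=1}^k g_{T_r}(z_r,p)^M \, \frac{dz_r}{2\pi i}.
\end{equation}
\end{prop}

\noindent
Proof. \quad Let $D_T$ be the sum over $j = 1,\dots,M$ of the shift
operators $p_j \mapsto p_j - T$, plus $1/[T]$ times the identity in the
discrete case. It multiplies every term in the expansion of
$\det(e^{-p_i x_j})$ by $S_T(x)$. We claim that for $0 \le r \le k$ and
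real $p_1,\dots,p_M \in \Omega_r$,
\begin{equation}\label{ind}
D_{T_r} \cdots D_{T_1} W = W \int_{\gamma_1} \cdots \int_{\gamma_r}
R_r(z_1,\dots,z_r) \prod_{a=1}^r
\Big( \prod_{i=1}^M g_{T_a}(z_a,p_i) \Big) \frac{dz_a}{2\pi i}.
\end{equation}
This is trivial for $r=0$. For the step from $r-1$ to $r$ we may take the
$p_i$ distinct, by continuity. Write $T = T_r$ and
$\phi(z) = \prod_{a<r} g_{T_a}(z_a,z)$. Since $p_j - T \in \Omega_{r-1}$,
we can apply $D_T$ under the integral sign, and it is enough to show
\begin{equation}\label{step}
\frac{D_T \big( W \prod_i \phi(p_i) \big)}{W \prod_i \phi(p_i)} =
\int_{\gamma_r} h_T(z)\, \frac{\phi(z - T)}{\phi(z)}
\prod_{i=1}^M g_T(z,p_i) \, \frac{dz}{2\pi i}.
\end{equation}
By the bound on (\ref{den}), and because $\re(p_i + z - T) > 0$, the only
poles of the integrand in $\overline\Omega_r$ are the $p_j$. As $\Omega_r$
lies to the right of $\gamma_r$, each contributes minus its residue,
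namely
$$
\frac{\phi(p_j - T)}{\phi(p_j)}\,
\frac{[p_j - \kappa]}{[p_j - T - \kappa]} \prod_{i \ne j} g_T(p_j,p_i).
$$
By the product form of $W$, this is the contribution of the $j$th shift
to the left side. In the discrete case the integrand is $2\pi i$-periodic
and tends uniformly to $1/[T]$ as $\re z \to \infty$, which accounts for
the remaining term of $D_T$. This proves (\ref{step}) and (\ref{ind}).

By Lemma \ref{norm}, the integral in (\ref{ind}) with $r=k$ is therefore
the average of $\prod_r S_{T_r}(x)$ for the weight
$e^{\kappa \alt(x)} \det(e^{-p_i x_j}) / \prod_{i<j} (p_j - p_i)$. Let all
$p_i \to p$. Taking divided differences of the rows shows that the weight
tends to a positive multiple of (\ref{pdf}), and that it is bounded by a
fixed polynomial times $e^{|\kappa| x_1 - (\min_i p_i) \sum_j x_j}$. Since
$p > |\kappa| + \sum_r T_r$, dominated convergence gives (\ref{mom}).
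\hfill $\square$

\section{Poissonized Random Involutions}

\subsection{Poissonization}

The Robinson--Schensted correspondence is a bijection from involutions of
$N$ symbols to standard tableaux with $N$ cells. If the tableau has shape
$\lambda$, then $\lambda^{(k)} = \lambda_k$ by Greene's theorem, and the
involution has $\alt(\lambda)$ fixed points
\cite[\S 7.13, Thm.~A1.1.1, Ex.~7.28]{St}. Let $f_\lambda$ be the number
of standard tableaux of shape $\lambda$.

Take $n$ and $m$ to be independent Poisson variables with means $t^2/2$
and $ct$, and then choose one of the $(2n+m)!/(2^n n!\, m!)$ corresponding
involutions uniformly. Its shape has the distribution
\begin{equation}\label{poi}
\mathbb P_{t,c}(\lambda) = e^{-ct - t^2/2}\, c^{\alt(\lambda)}\,
\frac{t^{|\lambda|} f_\lambda}{|\lambda|!}.
\end{equation}

\subsection{The Poissonized moments}

As in \cite{Jo01,FNR}, we reach (\ref{poi}) as a limit of the lattice
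model.

\begin{prop}\label{pmoments}
Let $\lambda$ have the distribution (\ref{poi}) with $c = e^\kappa$. With
$R_k$ and $\gamma_r$ as in the discrete case,
\begin{equation}\label{pmom}
\Big\langle \prod_{r=1}^k \sum_{j=1}^\infty
e^{T_r(\lambda_j - j + 1/2)} \Big\rangle =
\int_{\gamma_1} \cdots \int_{\gamma_k} R_k(z_1,\dots,z_k)
\prod_{r=1}^k e^{2t(\sinh z_r - \sinh(z_r - T_r))} \frac{dz_r}{2\pi i}.
\end{equation}
\end{prop}

\noindent
Proof. \quad Put $y = e^{-p} = t/M$. By Weyl's dimension formula and
(\ref{lit}), the discrete case of (\ref{pdf}) gives $\lambda$ the
probability
$$
(1 - cy)^M (1 - y^2)^{M(M-1)/2}\, c^{\alt(\lambda)} s_\lambda(y,\dots,y).
$$
This tends to (\ref{poi}) as $M \to \infty$, because
$s_\lambda(1^M) \sim M^{|\lambda|} f_\lambda/|\lambda|!$ by the
hook-content formula \cite[\S 7.21]{St}. Multiply (\ref{mom}) by
$\prod_r e^{-MT_r}$. The function of $\lambda$ being averaged is then the
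one in (\ref{pmom}), and on the right
$$
\big( e^{-T} g_T(z,p) \big)^M = \Big(
\frac{(1 - y e^{z-T})(1 - y e^{-z})}{(1 - y e^{z})(1 - y e^{T-z})}
\Big)^M \to e^{2t(\sinh z - \sinh(z - T))}
$$
uniformly on the contours. The same calculation with each $T_r$ repeated
shows that the second moment of the averaged function stays bounded. That
function is thus uniformly integrable, and we may pass to the limit on the
left as well.
\hfill $\square$

\section{Asymptotic Distribution Functions}

\subsection{The scaled limit of the moments}

The two scaled models to be compared are
$$
\begin{array}{llll}
\text{(P)} & \text{the measure (\ref{poi}) with } c = e^\kappa, &
\eps = t^{-1/3}, & X_j = \eps(\lambda_j - j + \tfrac12 - 2t), \\[3pt]
\text{(L)} & \text{the p.d.f.\ (\ref{lag}) with } A = 2\kappa, &
\eps = (16M)^{-1/3}, & X_j = \eps(x_j - 4M).
\end{array}
$$
In each we take any sequence of parameters with $\eps \to 0$ and
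$\kappa/\eps \to -2w$. For (L) this includes the scaling in (\ref{F}).

Given $\tau_1,\dots,\tau_k > 0$, let $R_k^{\rm soft}$ denote (\ref{R})
with $[z] = z$, $T_r = \tau_r$ and $\kappa = -2w$. Put
$\beta_r = 2|w| + 2r \max_a \tau_a$ and
\begin{equation}\label{I}
I_k(\tau_1,\dots,\tau_k) =
\int_{\beta_1 + i\mathbb R} \cdots \int_{\beta_k + i\mathbb R}
R_k^{\rm soft}(\zeta_1,\dots,\zeta_k)
\prod_{r=1}^k e^{(\zeta_r^3 - (\zeta_r - \tau_r)^3)/3}\,
\frac{d\zeta_r}{2\pi i}.
\end{equation}
The cubic terms cancel, so the exponentials are Gaussian.

\begin{prop}\label{limit}
In both (P) and (L),
$\langle S_{\tau_1}(X) \cdots S_{\tau_k}(X) \rangle \to
I_k(\tau_1,\dots,\tau_k)$.
\end{prop}

\noindent
Proof. \quad Take $T_r = \eps\tau_r$ in (\ref{pmom}), or in (\ref{mom})
with $p = 1/2$. After the centring, both formulas read
\begin{equation}\label{both}
\Big\langle \prod_{r=1}^k S_{\tau_r}(X) \Big\rangle =
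\int_{\gamma_1} \cdots \int_{\gamma_k} R_k \prod_{r=1}^k
\exp \Big( \eps^{-3} \int_{z_r - T_r}^{z_r} v(\xi)\, d\xi \Big)
\frac{dz_r}{2\pi i},
\end{equation}
where
$$
v(z) = 2\cosh z - 2 \ \text{ in (P)}, \qquad
v(z) = \frac18 \Big( \frac{1}{1 - 2z} + \frac{1}{1 + 2z} - 2 \Big)
\ \text{ in (L)}.
$$
The reason the limits agree is that $v(z) = z^2 + O(z^4)$ in both models.

Put $z_r = \eps\zeta_r$, and parametrize $\eps^{-1}\gamma_r$ by signed arc
length $y_r$ from the point $b_r/\eps$. Then $|\zeta_r| \ge 2|y_r|/\pi$.
For fixed $y_r$ we have $\zeta_r \to \beta_r + iy_r$ and
$d\zeta_r/dy_r \to i$, so the integrand converges pointwise to that of
(\ref{I}). It remains to dominate it.

Apart from the factors $1/[T_r]$, the function $R_k$ is a product of
ratios $[u + O(\eps)]/[u]$, where $u$ is bounded and $[u]$ is one of
(\ref{den}). Since $|[u]| \ge T_*$, it follows that $\eps^k R_k = O(1)$.

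For the exponentials, note that each $\gamma_r$ is within $O(\eps)$ of a
fixed curve $\Gamma$, on which
$$
\re v(z) \le -|z|^2/4.
$$
In (P) the curve is $z = i\theta$, $|\theta| \le \pi$, where
$v = 2\cos\theta - 2 \le -4\theta^2/\pi^2$. In (L) it is
$1 - 2z = e^{i\theta}$, where $|1 + 2z| \ge 1$ and so
$\re v \le (\cos\theta - 1)/8 = -|z|^2/4$. Near $\Gamma$ the function $v$
is analytic and $v'(z) = O(|z|)$. So for $z \in \gamma_r$ and
$|\xi - z| \le T_r$,
$$
\re v(\xi) \le -|z|^2/4 + O(\eps|z| + \eps^2) \le -|z|^2/8 + O(\eps^2).
$$
The $r$th exponential in (\ref{both}) is therefore
$O(e^{-\tau_r |\zeta_r|^2/8})$, and dominated convergence applies.
\hfill $\square$

\subsection{From moments to distribution functions}\label{dist}

Abbreviate $I_k(\tau,\dots,\tau)$ to $I_k(\tau)$. Part (i) of the next
lemma, in which $\tau$ is allowed to shrink with $k$, is what shows that
(P) and (L) have the same limit. Parts (ii) and (iii) serve only to verify
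that this limit is a continuous probability distribution function.

\begin{lemma}\label{est}
(i) There is a constant $C = C(w)$ with $I_k(k^{-2/3}) \le (Ck)^k$ for all
$k \ge 1$.

\noindent
(ii) For fixed $k$, $I_k(\tau) \sim (2\sqrt\pi\, \tau^{3/2})^{-k}$ as
$\tau \to 0$.

\noindent
(iii) $I_1(\tau)$ continues analytically to $\re \tau > 2|w| + 2$, and is
integrable on each vertical line there.
\end{lemma}

\noindent
Proof. \quad When all $\tau_r = \tau$,
$$
\tau^k R_k^{\rm soft} = \prod_{r=1}^k \frac{2\zeta_r - \tau}{2\zeta_r}\,
\frac{\zeta_r + 2w}{\zeta_r - \tau + 2w} \prod_{a<r}
\Big( 1 - \frac{\tau^2}{(\zeta_r - \zeta_a)^2} \Big)^{-1}
\Big( 1 - \frac{\tau^2}{(\zeta_r + \zeta_a - \tau)^2} \Big)^{-1}.
$$
The two fractions in the first product have moduli at most $1$ and $2$.
Both $\zeta_r - \zeta_a$ and $\zeta_r + \zeta_a - \tau$ have real part at
least $2(r-a)\tau$. Hence, by Wallis' product,
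$$
|\tau^k R_k^{\rm soft}| \le
2^k \prod_{j \ge 1} \Big( 1 - \frac{1}{4j^2} \Big)^{-2k} = (\pi^2/2)^k.
$$
Substituting $\zeta_r = \beta_r + iy_r/\sqrt\tau$ and writing
$\sigma_r = \sqrt\tau\,(\beta_r - \tau/2)$ gives
$$
I_k(\tau) = (2\pi\tau^{3/2})^{-k} \int_{\mathbb R^k}
\tau^k R_k^{\rm soft} \prod_{r=1}^k
e^{\tau^3/12 + (\sigma_r + iy_r)^2} \, dy_r .
$$
If $\tau = k^{-2/3}$, then $0 \le \sigma_r \le 2|w| + 2$ and
$\tau^{-3/2} = k$, which proves (i). If $k$ is fixed and $\tau \to 0$, then
$\sigma_r \to 0$ and $\tau^k R_k^{\rm soft} \to 1$ for almost all $y$, so
(ii) follows by dominated convergence.

For (iii), take real $\tau > 2|w| + 2$ and move the contour of $I_1$ to
$1 + i\mathbb R$. Only the pole $\zeta = \tau - 2w$ is crossed, and so
\begin{equation}\label{I1}
I_1(\tau) = \frac{\tau - 4w}{2(\tau - 2w)}\,
e^{((\tau - 2w)^3 + 8w^3)/3} + \int_{1 + i\mathbb R}
\Big( \frac1\tau + \frac{\zeta - 2w}{2\zeta(\zeta - \tau + 2w)} \Big)
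e^{(\zeta^3 + (\tau - \zeta)^3)/3} \frac{d\zeta}{2\pi i}.
\end{equation}
For $\tau = \tau_0 + i\theta$ and $\zeta = 1 + iy$, the first term is
$O(e^{-\theta^2})$ and the integrand is $O(e^{-y^2 - (\theta - y)^2})$,
locally uniformly in $\tau_0 > 2|w| + 2$. Thus the right side is analytic
in that half plane and is $O(e^{-\theta^2/2})$.
\hfill $\square$

\medskip
We now use two standard facts; see \cite{Cu} and \cite[\S\S 29--30]{Bi}.
\begin{itemize}
\item[(a)] (Continuity theorem.) Suppose that the transforms
$\int e^{\theta \cdot x} d\nu(x)$ of a sequence of finite measures on
$\mathbb R^k$ have finite limits for all $\theta$ in an open set
containing $0$. Then the measures converge weakly to the unique finite
measure with the limiting transform on that set.
\item[(b)] (Method of moments.) Suppose that all mixed moments of a
sequence of nonnegative random vectors converge, and that the limiting
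$k$th moment of each coordinate is at most $(Ck)^k$ for all $k$. Then the
vectors converge in distribution to the unique law with the limiting
moments.
\end{itemize}

\begin{prop}\label{law}
In both (P) and (L), $(X_1,\dots,X_l)$ converges in distribution. The
limit is the same for the two models, depends only on $w$, and has a
continuous distribution function.
\end{prop}

\noindent
Proof. \quad {\it Common limit.} Let $\nu_k^\eps$ be the mean of the
measure $\sum_{j_1,\dots,j_k} \delta_{(X_{j_1},\dots,X_{j_k})}$ on
$\mathbb R^k$. Its Laplace transform is
$\langle S_{\tau_1} \cdots S_{\tau_k} \rangle$. By Proposition \ref{limit}
and (a), the finite measures $e^{u_1 + \cdots + u_k} \nu_k^\eps(du)$
converge weakly to $e^{u_1 + \cdots + u_k} \nu_k(du)$, where $\nu_k$ is
the measure with Laplace transform $I_k$. Let $E$ be the countable set of
atoms of the one-dimensional marginals of these limits, $k \ge 1$.

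Put $\mathcal N(s) = \#\{ j : X_j > s \}$. The function
$e^{-u} \mathbf 1_{u > s}$ is bounded, and continuous away from $s$. So
for $s_1,\dots,s_k \notin E$, not necessarily distinct,
$$
\langle \mathcal N(s_1) \cdots \mathcal N(s_k) \rangle \to
\nu_k \big( (s_1,\infty) \times \cdots \times (s_k,\infty) \big).
$$
Also $\mathcal N(s) \le e^{|s|} S_\tau(X)$ for $0 < \tau \le 1$. Choosing
$\tau = k^{-2/3}$, Lemma \ref{est}(i) gives
$\lim \langle \mathcal N(s)^k \rangle \le (C e^{|s|} k)^k$. By (b), the
integer vector $(\mathcal N(s_1),\dots,\mathcal N(s_l))$ has the same
limit law in both models. Hence for $s_1,\dots,s_l \notin E$ the
probabilities
\begin{equation}\label{G}
\Pr(X_j \le s_j, \ j = 1,\dots,l) =
\Pr(\mathcal N(s_j) < j, \ j = 1,\dots,l)
\end{equation}
have a common limit $G(s_1,\dots,s_l)$, determined by the $I_k$.

{\it Continuity.} For $\tau_0 > 2|w| + 2$, the finite measure
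$e^{\tau_0 u} \nu_1(du)$ has Fourier transform $I_1(\tau_0 + i\theta)$.
This is integrable by Lemma \ref{est}(iii), so $\nu_1$ has a continuous
density. Moving one $s_j$ changes $G$ by at most the $\nu_1$-measure of
the interval traversed. Thus $G$ extends continuously to $\mathbb R^l$,
and by monotonicity (\ref{G}) converges to $G$ everywhere.

{\it No loss of mass.} On the right we have
$\Pr(X_1 > s) \le e^{-s} \langle S_1 \rangle$. On the event $X_l \le s$,
for $0 < \tau \le 1$, separating the terms $j < l$ from the others gives
$S_\tau \le l + S_1 + e^{\tau s/2} S_{\tau/2}$. Therefore
$$
\Pr(X_l \le s)\, \langle S_\tau \rangle \le l + \langle S_1 \rangle +
e^{\tau s/2} \langle S_{\tau/2} \rangle + ({\rm Var}\, S_\tau)^{1/2},
$$
and so
$$
\lim_{s \to -\infty}\, \lim_{\eps \to 0} \Pr(X_l \le s) \le
\frac{l + I_1(1) + (I_2(\tau) - I_1(\tau)^2)^{1/2}}{I_1(\tau)}.
$$
The right side tends to $0$ with $\tau$, by Lemma \ref{est}(ii). Hence
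$(X_1,\dots,X_l)$ is tight, and $G$ is a probability distribution
function.
\hfill $\square$

\medskip
The following check is not needed for the proof. By Parseval's formula and
$\int e^{\zeta u} {\rm Ai}(u)\, du = e^{\zeta^3/3}$, equation (\ref{I1})
says that $\nu_1$ has density
$$
\int_u^\infty {\rm Ai}(y)^2 dy + \frac12 \Big( {\rm Ai}(u) -
2w \int_u^\infty {\rm Ai}(y)\, dy \Big) e^{-2wu} \Big( e^{8w^3/3} -
\int_u^\infty e^{2wy} {\rm Ai}(y)\, dy \Big).
$$
This agrees with the scaled one-point function in \cite[\S 4.2]{FNR}.

\subsection{De-Poissonization and proof of Theorem \ref{main}}

Proposition \ref{law} for (L) proves the assertions about (\ref{F}), and
shows that $G = F$. It remains to pass from (P) to fixed $n$ and $m$. We
use monotonicity, as in \cite{Jo98,BR}, in the form of a coupling.

Let $U_i, U_i', V_i$ $(i \ge 1)$ be independent and uniform on $[0,1]$.
Mark the points $(U_i,U_i')$ and $(U_i',U_i)$ for $i \le n$, and
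$(V_i,V_i)$ for $i \le m$. Replacing coordinates by their ranks gives the
graph of a uniformly random involution with $n$ two-cycles and $m$ fixed
points. Adding points destroys no increasing subsequence, so in this
coupling each $L^{(k)}_{n,m}$ is nondecreasing in $n$ and in $m$.

Let $m$ be given by (\ref{mn}), put $t = \sqrt{2n}$, and define $t_\pm$
and $c_\pm$ by
$$
t_\pm = t \pm t^{1/6}, \qquad c_\pm t_\pm = m \pm t^{7/12}.
$$
Let $n_\pm$ and $m_\pm$ be Poisson variables with means $t_\pm^2/2$ and
$c_\pm t_\pm$, independent of each other and of the points. These means
differ from $n$ and $m$ by amounts of order $t^{7/6}$ and $t^{7/12}$,
while the standard deviations are of order $t$ and $t^{1/2}$. By
Chebyshev's inequality, $n_- \le n \le n_+$ and $m_- \le m \le m_+$ with
probability tending to $1$. On that event
\begin{equation}\label{sand}
L^{(k)}_{n_-,m_-} \le L^{(k)}_{n,m} \le L^{(k)}_{n_+,m_+},
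\qquad k = 1,\dots,l.
\end{equation}

Since $m = t - 2wt^{2/3} + O(1)$ and $N = t^2 + m$, we have
$$
t_\pm^{1/3} \log c_\pm \to -2w, \qquad t_\pm^{1/3} \sim N^{1/6}, \qquad
t_\pm - \sqrt N = o(N^{1/6}).
$$
Thus Proposition \ref{law} for (P) applies to both outer terms of
(\ref{sand}). Subtract $2k\sqrt N$ throughout and divide by $N^{1/6}$.
Both outer vectors then converge in distribution to
$(Z_1 + \cdots + Z_k)_{k=1,\dots,l}$, where $(Z_1,\dots,Z_l)$ has
distribution function $F$. The distribution function of the middle vector
lies between theirs up to $o(1)$, so the middle vector has the same limit.
Taking successive differences as in (\ref{rows}), we conclude that
$\big( (\lambda^{(j)}_{n,m} - 2\sqrt N)/N^{1/6} \big)_{j=1,\dots,l}$
converges in distribution to $(Z_1,\dots,Z_l)$. As $F$ is continuous, the
distribution functions converge at every point.
\hfill $\square$

\end{document}
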